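\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Z}{Theorem Z}
\newtheorem*{PR}{Theorem PR}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On $\delta$-derivations of prime and arbitrary Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\delta$-superderivations of prime Lie superalgebras for all $\delta\ne0,1$, over any field. First, we show that in an arbitrary Lie superalgebra the images of the $\delta$-superderivations with $\delta\ne-1,0,\frac12,1$ span a solvable ideal of derived length at most $3$. This bound is sharp. Second, we settle the values $-1$ and $\frac12$, which were left out of a theorem of Zusmanovich. In characteristic $\ne2$, a prime Lie superalgebra has a nontrivial $\delta$-superderivation for some $\delta\ne0,1$ if and only if it satisfies the standard superidentity of degree $5$, and if and only if it embeds in the superalgebra of vector fields on a line over a supercommutative ring. With a nonzero odd part this does happen, but never for simple or finite-dimensional superalgebras.
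\end{abstract}

\maketitle

\section*{Introduction}

Fix a scalar $\delta$. A \textit{$\delta$-superderivation} of a Lie superalgebra $L=L_0\oplus L_1$ is a homogeneous linear map $D:L\to L$ such that
$$
D[x,y]=\delta[Dx,y]+\delta(-1)^{|D||x|}[x,Dy]
$$
for homogeneous $x,y$. Dropping the sign and the homogeneity of $D$, one gets a \textit{$\delta$-derivation}. The value $\delta=1$ gives superderivations, and $\delta=0$ gives the maps killing $[L,L]$; we exclude both. A $\delta$-superderivation is \textit{trivial} if it lies in the supercentroid. If $L$ is semiprime and $\delta\ne\frac12$, this means that it is zero.

Filippov \cite{F1,F2} proved that in characteristic $\ne2,3$ a prime Lie algebra can have nontrivial $\delta$-derivations only for $\delta=-1$ and $\delta=\frac12$. He also showed that the first value leads to forms of $sl(2)$, whose $(-1)$-derivations had been found by Hopkins \cite{H}, and that the $\frac12$-derivations form a commutative algebra. Zusmanovich \cite{Z} extended the first of these results to prime Lie superalgebras (Theorem Z below). For the two exceptional values, triviality was known for finite-dimensional simple Lie superalgebras over an algebraically closed field of characteristic $0$ (Kaygorodov \cite{K1,K2}), and, when $\delta=\frac12$, for perfect centerless superalgebras with a nondegenerate supersymmetric invariant form \cite[Theorem 4.8]{Z}. Recent work concerns ordinary Lie algebras: see \cite{JLP} for $\delta$-derivations with values in modules, and \cite{FO,M} for applications of $\frac12$-derivations.

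We improve Theorem Z in two directions. After deriving some identities in \S\ref{ident}, we remove in \S\ref{generic} both primeness and the restriction on the characteristic. In \emph{any} Lie superalgebra, the images of the $\delta$-superderivations with $\delta\ne-1,0,\frac12,1$ span a solvable ideal of derived length at most $3$, and this is best possible (Theorem \ref{solvable}).

The rest of the paper treats $\delta=-1$ and $\delta=\frac12$. In \S\ref{two} we divide the prime superalgebras satisfying the standard superidentity of degree $5$ into two classes, and in \S\ref{fields} we realize them by vector fields. In \S\ref{main} we deduce the main result, Theorem \ref{prime}: \emph{a nontrivial $\delta$-superderivation of a prime Lie superalgebra is either a $(-1)$-derivation of an order in a form of $sl(2)$, or a multiplication of vector fields on a line by a function.} We also give a criterion for semiprime superalgebras, and show that simple superalgebras with nonzero odd part, of any dimension and characteristic, have only trivial $\delta$-superderivations. For prime superalgebras the last statement fails.

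The alternating sums of triple products of inner derivations, which we use throughout, go back to Razmyslov \cite{R} and Filippov \cite{F2}. Mathieu \cite{M} combines Razmyslov's construction with $\frac12$-derivations to recover a curve from a simple Lie algebra. As a by-product, we extend an embedding theorem of Pogudin and Razmyslov (Theorem PR below) to superalgebras and to all characteristics $\ne2$.

\section*{Notation and conventions}

The ground field $K$ is arbitrary unless stated otherwise, $\delta\in K\setminus\{0,1\}$, and $\lambda=\delta^{-1}$. In characteristic $2$ the condition $\delta\ne\frac12$ is void. We use only super-anticommutativity and the super Jacobi identity, so the extra axioms customary in characteristics $2$ and $3$ play no role. Ideals and modules are $\mathbb Z_2$-graded. A nonzero Lie superalgebra is \textit{prime} if no two nonzero ideals commute, and \textit{semiprime} if it has no nonzero abelian ideals. Its derived series is $L,L',L'',\dots$. Supercommutative superalgebras are associative and unital.

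\emph{Signs.} We write and derive multilinear formulas as though all the elements and maps in them were even. For other parities, signs are to be inserted by the sign rule; in particular, ``commute'' means ``supercommute''. To justify this, tensor with a Grassmann algebra, following the sign rule, and multiply each odd argument by its own Grassmann generator. All arguments become even, $\delta$-superderivations become $\delta$-derivations of the Grassmann envelope, and the generators can be cancelled at the end. Formulas are literal when the parities are specified.

Let $\Der_\delta(L)$ be the span of the $\delta$-superderivations. Then $D\in\Der_\delta(L)$ if and only if
\begin{equation}\label{def}
\ad(Dx)=\lambda D\ad x-(\ad x)D\qquad(x\in L).
\end{equation}
The superalgebra $L$ acts on $\End(L)$ by derivations, via $x\cdot D=[\ad x,D]$, and this action preserves $\Der_\delta(L)$. The invariants form the \textit{supercentroid} $\Gamma=\Gamma(L)$. In characteristic $\ne2$,
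\begin{equation}\label{half}
D\in\Der_{\frac12}(L)\quad\Longleftrightarrow\quad(x\cdot D)y=(y\cdot D)x\ \text{ for all }x,y\in L.
\end{equation}
For an $L$-stable space of operators, the sum of the images and the common kernel are ideals. The following is immediate from the definition (cf.\ \cite[Lemma 4.3]{Z}).
\begin{enumerate}
\item[$(*)$] If $D\in\Der_\delta(L)$ vanishes on an ideal $J$, then $D$ acts on $L/J$ and $[DL,J]=0$. If moreover $L$ is prime and $J\ne0$, then $D=0$.
\end{enumerate}

Put
$$
s_n(x_1,\dots,x_n)=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\ad x_{\sigma(1)}\cdots\ad x_{\sigma(n)},
$$
and let $s_n(L)$ be the ideal spanned by the images of these operators. The \textit{standard superidentity of degree $5$} is the condition $s_4(L)=0$. We denote by $\cS$ the span of the operators $s_3(x,y,z)$; it is $L$-stable.

If $B$ is a supercommutative superalgebra with an even derivation $\partial:f\mapsto f'$, then $B\partial$ is the Lie superalgebra of symbols $f\partial$, $f\in B$, with $[f\partial,g\partial]=(fg'-f'g)\partial$. Multiplication by an element of $B$ lies in $\Der_{\frac12}(B\partial)$.

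Here are the two results that we extend. Our proofs do not depend on them.

\begin{Z}[{\cite[Theorem 4.7]{Z}}]
In characteristic $\ne2,3$, and for $\delta\ne-1,0,\frac12,1$, all $\delta$-derivations and $\delta$-superderivations of a prime Lie superalgebra are zero.
\end{Z}

\begin{PR}[\cite{PR}]
In characteristic $0$, a prime Lie algebra with $s_4(L)=0$ embeds in $B\partial$ for some commutative differential algebra $B$.
\end{PR}

\section{Identities}\label{ident}

Given $x_1,\dots,x_4\in L$, treated as even, take new Grassmann generators $\eps_1,\dots,\eps_4$ and put
$$
\theta=\sum_i\eps_ix_i,\qquad\omega=\sum_{i<j}\eps_i\eps_j[x_i,x_j],\qquad T=\ad\theta .
$$
Then $T$ is an odd derivation, $T^2=\ad\omega$, $[\theta,\theta]=2\omega$, and $[\theta,\omega]=0$ by the Jacobi identity. The coefficient of $\eps_1\cdots\eps_n$ in $T^n$ is $s_n(x_1,\dots,x_n)$. In particular, $T^3=(\ad\omega)T$ gives
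\begin{equation}\label{s3}
s_3(x,y,z)t=[[x,y],[z,t]]+[[y,z],[x,t]]+[[z,x],[y,t]].
\end{equation}

\begin{lemma}\label{lie}
In any Lie superalgebra $L$:
\begin{enumerate}
\item[(i)] $s_3(x,y,z)t-s_3(x,y,t)z=2[[x,y],[z,t]]$;
\item[(ii)] $\sum_{i=1}^4(-1)^is_3(x_1,\dots,\widehat{x_i},\dots,x_4)x_i=0$, where the hat marks an omitted argument;
\item[(iii)] in characteristic $\ne2$, the ideal $s_4(L)$ is spanned by the elements $(x\cdot a)y-(y\cdot a)x$, where $a\in\cS$ and $x,y\in L$. Thus $s_4(L)=0$ if and only if $\cS\subseteq\Der_{\frac12}(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (\ref{s3}), and (ii) from $T^3\theta=2[\omega,\omega]=0$.

(iii) Let $a=s_3(x_1,x_2,x_3)$ and $X=\ad x$. We have
$$
T^3[x,y]=[T^3x,y]+[T^2x,Ty]+[Tx,T^2y]+[x,T^3y].
$$
The element $s_4(x,x_1,x_2,x_3)y$ is the coefficient of $\eps_1\eps_2\eps_3$ in
$$
(XT^3-TXT^2+T^2XT-T^3X)y=-[T^3x,y]-2[Tx,T^2y].
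$$
Subtracting the same expression with $x$ and $y$ interchanged, we get $[T^3x,y]+[x,T^3y]-2T^3[x,y]$. Hence
$$
s_4(x,x_1,x_2,x_3)y-s_4(y,x_1,x_2,x_3)x=(x\cdot a)y-(y\cdot a)x .
$$
So the elements in question lie in $s_4(L)$. Modulo their span, $s_4(x,x_1,x_2,x_3)y$ is symmetric in $x,y$ and skew-symmetric in $x,x_1$. These two transpositions are conjugate in the group they generate, so the expression equals its negative and vanishes.
\end{proof}

For Lie algebras in characteristic $\ne2,3$, the first assertion of part (iii) below is \cite[Theorem 1]{F2}.

\begin{lemma}\label{key}
Let $D\in\Der_\delta(L)$ and $a\in\cS$, and put $W=\delta TDT^2$.
\begin{enumerate}
\item[(i)] $\cyc[x,D[y,z]]=0$.
\item[(ii)] $T^2DT=\lambda W$, $DT^3=2W$ and $T^3D=\lambda(\lambda-1)W$. Hence $2aD=\lambda(\lambda-1)Da$.
\item[(iii)] If $\lambda\ne2$, then $D$ vanishes on $s_4(L)$, and $Da\in\Der_\delta(L)$.
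\item[(iv)] If $\lambda=2$, then $z\cdot D$ vanishes on $s_4(L)$ for every $z\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition gives $[\theta,D\theta]=\lambda D\omega$. Applying $T$, we get $[\omega,D\theta]=\lambda[\theta,D\omega]$. Applying $D$ to $[\theta,\omega]=0$, we get $[\omega,D\theta]=[\theta,D\omega]$. As $\lambda\ne1$, it follows that $[\theta,D\omega]=0$, which is (i).

Now apply $\ad$ to $[\theta,D\theta]=\lambda D\omega$ and use (\ref{def}):
$$
T(\lambda DT-TD)+(\lambda DT-TD)T=\lambda(\lambda DT^2-T^2D).
$$
After division by $\lambda-1$ this reads
\begin{equation}\label{quad}
\lambda DT^2=T^2D+TDT .
\end{equation}
Thus $\ad(D\omega)=TDT$. This operator commutes with $T$ by (i), so
\begin{equation}\label{cub}
T^2DT=TDT^2 .
\end{equation}
Multiplying (\ref{quad}) by $T$ on the right, and then on the left, we get the rest of (ii).

(iii) By (\ref{cub}), the operators $T^3DT$, $T^2DT^2$ and $TDT^3$ coincide; call them $Y$. Multiplying (\ref{quad}) by $T$ on both sides gives $\lambda Y=2Y$, so $Y=0$. Multiplying it by $T^2$ on the right gives $\lambda DT^4=2Y=0$. Next,
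$$
[T,[T^2,D]]=T^3D-TDT^2-T^2DT+DT^3=(\lambda-1)(\lambda-2)W.
$$
The coefficient of $\eps_1\eps_2\eps_3$ on the left is $\cyc x_1\cdot([x_2,x_3]\cdot D)$, which lies in $\Der_\delta(L)$. Hence so does the corresponding coefficient of $DT^3=2W$.

(iv) By (ii), all elements of $\Der_{\frac12}(L)$ commute with $\cS$. Put $E=z\cdot D$. By (\ref{half}),
$$
aEy=a(y\cdot D)z=(y\cdot D)az=((az)\cdot D)y,
$$
so $aE\in\Der_{\frac12}(L)$. Also $x\cdot(aE)=E(x\cdot a)+a(x\cdot E)$. Applying (\ref{half}) to $aE$ and to $E$, we obtain $E\big((x\cdot a)y-(y\cdot a)x\big)=0$. It remains to use Lemma \ref{lie}(iii).
\end{proof}

\begin{lemma}\label{anti}
Let the characteristic be $\ne2$, $s_4(L)=0$, and $\lambda\ne2$. For $D\in\Der_\delta(L)$, $a\in\cS$ and $x\in L$, the following equality holds in $\End(L)$:
$$
(\lambda+1)\ad(Dax)+2\lambda D(x\cdot a)=0 .
$$
\end{lemma}

\begin{proof}
Put $X=\ad x$, $E=Da$, $E_x=D(x\cdot a)$ and $c=\lambda(\lambda-1)/2$. By Lemma \ref{key}, we have $aD=cE$, $(x\cdot a)D=cE_x$ and $\ad(Ex)=\lambda EX-XE$. Hence
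$$
aXD=c(XE-E_x),\qquad DXa=EX+E_x .
$$
By Lemma \ref{lie}(iii), $a\in\Der_{\frac12}(L)$. Using (\ref{def}) for $a$ and then for $D$, we get
\begin{align*}
c\ad(Ex)=\ad(aDx)&=2a(\lambda DX-XD)-(\lambda DX-XD)a\\
&=(2c-1)\ad(Ex)+(2c-\lambda)E_x .
\end{align*}
Since $c-1=\frac12(\lambda-2)(\lambda+1)$ and $2c-\lambda=\lambda(\lambda-2)$, the claim follows.
\end{proof}

\section{$\delta$-superderivations of arbitrary Lie superalgebras}\label{generic}

\begin{theorem}\label{solvable}
Let $L$ be a Lie superalgebra over any field, and let $I$ be the sum of the images of all its $\delta$-superderivations, for all $\delta\ne-1,0,\frac12,1$. Then $I$ is an ideal and $[[I'',I'],I]=0$. In particular, $I'''=0$.
\end{theorem}

\begin{proof}
The spaces $\Der_\delta(L)$ are $L$-stable, so $I$ is an ideal. It suffices to find an ideal $J$ which is killed by all the maps $D$ in question and satisfies $[I'',I']\subseteq J$. Indeed, then $[J,I]=0$ by $(*)$, and $I'''=[I'',[I',I']]\subseteq[[I'',I'],I']=0$.

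In characteristic $\ne2$ take $J=s_4(L)$. It is killed by each $D$, by Lemma \ref{key}(iii). Apply Lemmas \ref{anti} and \ref{key}(iii) to $L/J$. As $\lambda\ne-1$, the inner derivation $\ad(Dax)$ of $L/J$ is also a $\delta$-superderivation. Since $\delta\ne1$, it vanishes on $(L/J)'$. The operator $aD$ is a multiple of $Da$, so $[\cS I,L']\subseteq J$. Finally, $I''\subseteq\cS I$ by Lemma \ref{lie}(i).

In characteristic $2$ take $J=s_3(L)$. It is killed by $D$, because $DT^3=2W=0$. In $L/J$ we have $T^3=0$, so $W=0$ and $T^2DT=0$ by Lemma \ref{key}(ii). That is,
$$
[[x,y],D[z,t]]+[[y,z],D[x,t]]+[[z,x],D[y,t]]=0 .
$$
Adding the same identity with $z$ and $t$ interchanged, we get
$$
\lambda D\big([[y,z],[x,t]]+[[z,x],[y,t]]\big)=0 .
$$
By (\ref{s3}), $D$ vanishes on $(L/J)''$. By $(*)$, $[I,L'']\subseteq J$.
\end{proof}

\begin{remark}
The bound $3$ is attained for every admissible $\delta$ and every field. Take the Lie algebra with basis $h,e,f,z$ and nonzero products $[h,e]=e$, $[h,f]=-f$, $[e,f]=z$. The map
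$$
h\mapsto(\lambda-1)h,\quad e\mapsto e,\quad f\mapsto f,\quad z\mapsto2\delta z
$$
is a $\delta$-derivation. Thus $I=L$, while $L''=Kz\ne0$.
\end{remark}

\begin{corollary}\label{zero}
A semiprime Lie superalgebra over any field has no nonzero $\delta$-superderivations for $\delta\ne-1,0,\frac12,1$. In characteristic $2$ this covers all $\delta\ne0,1$.
\end{corollary}

We now deal with $\delta$-derivations in the sense that ignores signs. Their homogeneous components are again $\delta$-derivations. The even ones are $\delta$-superderivations, and so are the odd ones in characteristic $2$. For prime superalgebras there is nothing else.

\begin{proposition}\label{odd}
In characteristic $\ne2$, every odd $\delta$-derivation $D$ of a prime Lie superalgebra $L$ is zero, for any $\delta\ne0,1$.
\end{proposition}

\begin{proof}
In this proof $h\in L_0$, $x,y,z\in L_1$, and $hx=[h,x]$. Applying $D$ to $[h,x]+[x,h]=0$ gives $[Dh,x]=0$. The centralizer of $L_1$ in $L_1$ is an abelian ideal, so $DL_0=0$. Therefore $\lambda D(hx)=[h,Dx]$, and $U=DL_1$ is an ideal of $L_0$.

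Put $x*y=[Dx,y]$. This product on $L_1$ is commutative, since $D[x,y]=0$. Moreover,
$$
h(x*y)=\lambda(hx)*y+x*(hy).
$$
Interchanging $x$ and $y$ and using $\lambda\ne1$, we get
$$
(hx)*y=x*(hy),\qquad h(x*y)=(\lambda+1)(hx)*y .
$$
Take $h=Dz$. The first equality shows that $*$ is associative, and then the second gives $z*x*y=0$.

Let $C=C_0\oplus C_1$ be the centralizer of $U$ in $L$. We claim that it is an ideal. It is $L_0$-stable. If $h\in C_0$, then $D(hx)=0$, so $hx\in C_1$ by the commutativity of $*$. Next, applying $D$ to the Jacobi identity gives $\cyc[Dz,[x,y]]=0$. Since $[Dz,[x,y]]=[z*x,y]+[y*z,x]$, this yields $\cyc[x*y,z]=0$, and so $[Dz,[x,y]]=-[x*y,z]$. Hence $[C_1,L_1]\subseteq C_0$, which proves the claim.

If $U\ne0$, then $C=0$ by primeness. But $L_1*L_1\subseteq C_1$, so $L_1*L_1=0$. Then $L_1\subseteq C_1=0$ and $U=0$, a contradiction.
\end{proof}

\section{Prime superalgebras with the standard superidentity}\label{two}

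In this section and the next, the characteristic is $\ne2$ and $L$ is prime.

The kernel and the image of a homogeneous element of $\Gamma$ are commuting ideals, so nonzero homogeneous elements of $\Gamma$ are injective. The supercommutator of two elements of $\Gamma$ kills $L'$, and hence is zero. Odd elements of $\Gamma$ therefore have square zero, and vanish. Thus $\Gamma$ is a purely even integral domain. If $F$ is its field of fractions, then $L$ embeds in the $F$-superalgebra $\overline L=F\otimes_\Gamma L$. We say that $L$ is an \textit{order in a form of $sl(2)$} if $\overline L$ is a $3$-dimensional simple Lie algebra. Put
$$
\Psi(x,y,z)=[\ad x,\ \ad y\ad z+\ad z\ad y].
$$

\begin{proposition}\label{sl2}
We have $\cS\subseteq\Gamma$ if and only if $L$ is an order in a form of $sl(2)$. In this case $\Der_{-1}(L)$ consists of the $F$-linear maps of $\overline L$ which preserve $L$, have trace zero, and are self-adjoint for the Killing form. It contains the maps $\Psi(x,y,z)$, $x,y,z\in L$, and not all of these are trivial. If the characteristic is $\ne3$, then also $\Der_{\frac12}(L)=\Gamma$.
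\end{proposition}

\begin{proof}
In a form of $sl(2)$ the operators $s_3$ are multiples of the Casimir operator, so they are scalars. Conversely, let $\cS\subseteq\Gamma$. Since $L$ is not solvable, Lemma \ref{lie}(i) gives homogeneous $x_1,x_2,x_3$ with $s_3(x_1,x_2,x_3)\ne0$. By Lemma \ref{lie}(ii) they span $\overline L$. As $\Gamma$ is even, either none or two of them are odd.

Suppose two are odd. Then $\overline L_0=Fh$, and $\beta(x,y)=s_3(h,x,y)$ is a nonzero symmetric form on $\overline L_1$. For odd $x,y,z$ we have $s_3(x,y,z)=0$, so Lemma \ref{lie}(ii) gives $\cyc\beta(x,y)z=0$. Taking $y=x$ with $\beta(x,x)\ne0$, we find $\overline L_1=Fx$. Now $0=[h,[x,x]]=2[[h,x],x]$ shows that $[h,x]=0$ or $[x,x]=0$. In both cases $\overline L$ is solvable, a contradiction. So $\overline L$ is a Lie algebra of dimension at most $3$. It is perfect, because $\cS\overline L=\overline L$. Hence it is $3$-dimensional and simple.

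Let $D\in\Der_\delta(L)$ with $\lambda\in\{-1,2\}$. By Lemma \ref{key}(ii), $D$ commutes with $\cS$, which is a nonzero ideal of $\Gamma$. For $0\ne a\in\cS$ and $\gamma\in\Gamma$ we get $a[D,\gamma]=[D,a\gamma]=0$. Thus $D$ extends $F$-linearly to $\overline L$.

For any $F$-linear map $D$ of $\overline L$, with adjoint $D^*$, we have
$$
[Dx,y]+[x,Dy]=(\tr D-D^*)[x,y],
$$
because the Killing product of $[x,y]$ and $z$ is an alternating trilinear form. So $D$ is a $\delta$-derivation if and only if $\lambda D+D^*=\tr D$. For $\lambda=-1$ this means $D=D^*$ and $\tr D=0$. For $\lambda=2$ it means $D=D^*$ and $3D=\tr D$. Finally, the maps $\Psi(x,y,z)$ are self-adjoint and have trace zero. They are not all scalar, by multilinearity, since $\Psi(h,e,e)=8(\ad e)^2$ in the standard basis of $sl(2)$.
\end{proof}

\begin{proposition}\label{ring}
Suppose that $s_4(L)=0$ and $\cS\not\subseteq\Gamma$. Then $A=\Der_{\frac12}(L)$ coincides with the centralizer of $\cS$ in $\End(L)$. It is a supercommutative superalgebra strictly containing $\Gamma$, and
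\begin{equation}\label{LR}
(bx)\cdot a=b(x\cdot a)\qquad(a,b\in A,\ x\in L).
\end{equation}
No nonzero element of $L$ or of $A$ is annihilated by all the operators $x\cdot a$, where $x\in L$, $a\in A$.
\end{proposition}

\begin{proof}
Let $\cC$ be the centralizer of $\cS$. It is an $L$-stable associative algebra, and $\cS\subseteq A\subseteq\cC$ by Lemmas \ref{lie}(iii) and \ref{key}(ii). In particular $A\ne\Gamma$. The space $\cT=L\cdot\cS\subseteq\cS$ is nonzero and $L$-stable. Its common kernel is an ideal, which is zero by $(*)$. This proves the last assertion.

For $D\in\cC$ and $a\in\cS$, (\ref{half}) gives
\begin{equation}\label{move}
((Dy)\cdot a)x=(x\cdot a)Dy=D(x\cdot a)y=D(y\cdot a)x .
\end{equation}
Hence $\cC\cT\subseteq\cT$. If $D,E\in\cC$ and $b\in\cT$, then $E$ commutes with both $b$ and $Db$, so $b[D,E]=0$. Therefore $\cC$ is supercommutative.

Further, $x\cdot(Db)=b(x\cdot D)+D(x\cdot b)$. Applying (\ref{half}) to $Db$ and to $b$, we get $b\big((x\cdot D)y-(y\cdot D)x\big)=0$ for all $b\in\cT$. Thus $D\in A$, and $A=\cC$. The computation (\ref{move}) is now valid for all $a\in A$, and gives (\ref{LR}).
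\end{proof}

\section{Realization by vector fields}\label{fields}

In the setting of Proposition \ref{ring}, one would like to invert some $x\cdot a$ and use $a$ as a coordinate. But all these elements may be nilpotent. Instead we construct Taylor expansions one coefficient at a time, enlarging the ring of coefficients to remove the obstructions.

Let $R$ be a supercommutative superalgebra and $V\subseteq R$ a graded subspace with zero annihilator. We use the language of the Koszul complex. A \textit{$1$-cocycle} is a homogeneous linear map $h:V\to R$ with $xh(y)=yh(x)$. It is a \textit{coboundary} if $h(x)=rx$ for some $r\in R$. A \textit{$2$-cocycle} is an even skew-symmetric bilinear map $c:V\times V\to R$ with $\cyc xc(y,z)=0$. It is a \textit{coboundary} if $c(x,y)=xu(y)-yu(x)$ for some even linear map $u:V\to R$.

Call a supercommutative extension of $R$ \textit{tight} if each of its nonzero ideals has nonzero intersection with $R$. The annihilator of $V$ remains zero in a tight extension. Tightness is transitive and is preserved by unions of chains.

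\begin{lemma}\label{kill}
Every $1$-cocycle and every $2$-cocycle becomes a coboundary in some tight extension of $R$.
\end{lemma}

\begin{proof}
For a $1$-cocycle $h$, let $E$ be the $R$-module with an even generator $e$, a generator $r$ of the parity of $h$, and relations $rx=h(x)e$. For a $2$-cocycle $c$, let $E$ have an even generator $e$, generators $u(x)$ depending linearly on $x\in V$, and relations $xu(y)-yu(x)=c(x,y)e$. Put $Q=E/Re$. Define $\nu:Q\to R$ to be zero in the first case, and by $\nu(u(x))=x$ in the second. Tensor products, symmetric powers and exterior powers are taken over $R$. We claim that, for any $R$-module $M$, the space $V$ annihilates:
\begin{enumerate}
\item[(a)] the kernel of $M\to M\otimes E$, $m\mapsto m\otimes e$;
\item[(b)] the kernel of $1\otimes\nu:M\otimes Q\to M$;
\item[(c)] the module $\Lambda^2Q$.
\end{enumerate}
For each $z\in V$, the cocycle condition gives an $R$-linear map $E\to R$ with $e\mapsto z$: send $r$ to $h(z)$, respectively $u(x)$ to $c(z,x)$. This proves (a). In the first case $VQ=0$, so (b) and (c) are clear. In the second case $xq=\nu(q)u(x)$ for $q\in Q$, which gives (b). The element $x\,u(y)\wedge u(z)$ of $\Lambda^2Q$ is symmetric in $x,y$ and skew-symmetric in $y,z$, so it is zero. This gives (c).

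Write $E_n=\Sym^nE$. We show by induction on $n$ that the kernel of the multiplication $e:E_{n-1}\to E_n$ is annihilated by a power of $V$. For $n=1$ this is (a). Let $n\ge2$, and suppose that $V^k$ annihilates the kernel of $e:E_{n-2}\to E_{n-1}$. Let $g\in E_{n-1}$ and $ge=0$. There are exact sequences
$$
E_{n-2}\otimes\Lambda^2E\xrightarrow{\ \kappa\ }E_{n-1}\otimes E\longrightarrow E_n,
\qquad
Q\xrightarrow{\ \iota\ }\Lambda^2E\longrightarrow\Lambda^2Q\longrightarrow0,
$$
where $\kappa(f\otimes p\wedge q)=fp\otimes q-fq\otimes p$ and $\iota(q)=e\wedge q$. The element $g\otimes e$ lies in the image of $\kappa$. By (c), for each $x\in V$ there is $m\in E_{n-2}\otimes Q$ such that
$$
xg\otimes e=\kappa(1\otimes\iota)(m).
$$
Project this equality to $E_{n-1}\otimes Q$ and apply $1\otimes\nu$. The result is $e\,(1\otimes\nu)(m)=0$. By induction and (b), $V^{k+1}m=0$. Hence $V^{k+2}(g\otimes e)=0$, and $V^{k+3}g=0$ by (a). This completes the induction.

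Suppose that $\rho\in R$ equals $(1-e)f$ with $f\in\Sym E$. The component of $f$ of degree $n$ is then $\rho e^n$, so $\rho e^n=0$ for large $n$. Thus $\rho$ is annihilated by a power of $V$, and $\rho=0$. Consequently $R$ embeds in $\Sym E/(e-1)$, where the cocycle is a coboundary. Factoring out an ideal maximal among those meeting $R$ in zero, we obtain a tight extension.
\end{proof}

Let $R\langle\!\langle t\rangle\!\rangle$ be the superalgebra of divided power series $\sum_{n\ge0}r_nt^{(n)}$ in an even variable, with $t^{(i)}t^{(j)}=\binom{i+j}{i}t^{(i+j)}$, $\partial R=0$ and $\partial t^{(n)}=t^{(n-1)}$. We write $f=O(n)$ if the coefficients of $t^{(0)},\dots,t^{(n-1)}$ in $f$ vanish.

\begin{proposition}\label{embed}
Let $L$ and $A$ be as in Proposition \ref{ring}. There are a supercommutative superalgebra $R$ and an embedding $x\mapsto\widehat x\partial$ of $L$ in $R\langle\!\langle t\rangle\!\rangle\partial$ under which every $a\in A$ acts as multiplication by some series $\widehat a$.
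\end{proposition}

\begin{proof}
\emph{Step 1: constant terms.} For $a_1,\dots,a_n\in A$, the rule
$$
x_1\cdots x_n\mapsto(x_1\cdot a_1)\cdots(x_n\cdot a_n)
$$
defines an $A$-linear map $\Sym^n_AL\to A$. Indeed, it is $A$-multilinear by (\ref{LR}), and it is symmetric because $(x\cdot a)(y\cdot b)=((x\cdot a)y)\cdot b$ is symmetric in $x,y$ by (\ref{half}). Let $N_n$ be the common kernel of these maps, with $N_0=0$. Then $N=\bigoplus N_n$ is an ideal. Put $R=\Sym_AL/N$.

We use the last assertion of Proposition \ref{ring} twice. If $y\in N_1$, then $(x\cdot a)y=(y\cdot a)x=0$ for all $x,a$, so $y=0$. Thus $A$ and $L$ embed in $R$. If $f\in\Sym_A^nL$ and $Lf\subseteq N$, then the images of $f$ in $A$ are annihilated by all $x\cdot a$, so $f\in N$. Thus $V=L$ has zero annihilator in $R$. Moreover,
\begin{equation}\label{base}
\cyc x[y,z]=0\quad\text{in }R.
\end{equation}
Indeed, the map attached to $a,b\in A$ sends this element to $\big(\cyc(x\cdot a)[y,z]\big)\cdot b$, and $\cyc(x\cdot a)[y,z]=\cyc[x,a[y,z]]=0$ by Lemma \ref{key}(i).

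Below we repeatedly replace $R$ by a tight extension, taking unions at limit stages.

\emph{Step 2: the series $\widehat x$.} Suppose we have an even linear map $x\mapsto\widehat x=x+O(1)$ such that
$$
\Delta(x,y):=\widehat x\,\widehat y\,'-\widehat x\,'\,\widehat y-\widehat{[x,y]}=O(n).
$$
For $n=0$ take $\widehat x=x$. Put $q=\cyc\widehat x\,\widehat{[y,z]}$. Direct expansion, with the Jacobi identity for the second formula, gives
$$
q=-\cyc\widehat x\,\Delta(y,z),\qquad
q'=\cyc\Delta(x,[y,z])-2\cyc\widehat x\,'\,\Delta(y,z).
$$
The second formula shows that $q'=O(n)$. The constant term of $q$ is zero by (\ref{base}), so $q=O(n+1)$. The first formula now says that the coefficient of $t^{(n)}$ in $-\Delta(x,y)$ is a $2$-cocycle. By Lemma \ref{kill}, after enlarging $R$ it has the form $xu(y)-yu(x)$. Replacing $\widehat x$ by $\widehat x+u(x)t^{(n+1)}$ gives $\Delta=O(n+1)$. In the limit we obtain a homomorphism $x\mapsto\widehat x\partial$. It is injective, since the constant term of $\widehat x$ is $x$.

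\emph{Step 3: the series $\widehat a$.} Fix a homogeneous $a\in A$. Suppose we have a series $\widehat a$ of the same parity such that
$$
H(x):=\widehat{ax}-\widehat a\,\widehat x=O(n)
$$
for all $x$, where $n\ge1$. For $n=1$ take $\widehat a=a$. Both $a$ and multiplication by $\widehat a$ are $\frac12$-superderivations, so
$$
2H([x,y])=H(x)\,\widehat y\,'-H(x)'\,\widehat y+\widehat x\,H(y)'-\widehat x\,'H(y).
$$
Let $h(x)$ be the coefficient of $t^{(n)}$ in $H(x)$. Comparing the coefficients of $t^{(n-1)}$ gives $xh(y)=yh(x)$. By Lemma \ref{kill}, after enlarging $R$ we have $h(x)=rx$. Replacing $\widehat a$ by $\widehat a+rt^{(n)}$ gives $H=O(n+1)$, and in the limit $H=0$. We do this successively for the elements of a well-ordered homogeneous basis of $A$.
\end{proof}

\section{$\delta$-superderivations of prime Lie superalgebras}\label{main}

Characteristic $2$ is settled by Corollary \ref{zero}. In the other characteristics, the $\delta$-derivations of a prime superalgebra are its even $\delta$-superderivations, by Proposition \ref{odd}. So the following theorem completes the description of both.

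\begin{theorem}\label{prime}
For a prime Lie superalgebra $L$ over a field of characteristic $\ne2$, the following are equivalent:
\begin{enumerate}
\item[(a)] $L$ has a nontrivial $\delta$-superderivation for some $\delta\ne0,1$;
\item[(b)] $L$ satisfies the standard superidentity of degree $5$;
\item[(c)] $L$ embeds in $B\partial$ for a supercommutative superalgebra $B$ with an even derivation $\partial$.
\end{enumerate}
When they hold, the value of $\delta$ in {\rm(a)} is unique, and there are two cases.
\begin{enumerate}
\item[(i)] If $L$ is an order in a form of $sl(2)$, then $\delta=-1$, and $\Der_{-1}(L)$ consists of the self-adjoint maps of $\overline L$ which have trace zero and preserve $L$.
\item[(ii)] Otherwise $\delta=\frac12$, and the embedding in {\rm(c)} can be chosen so that $\Der_{\frac12}(L)$ consists of the multiplications by those $b\in B$ for which $bL\subseteq L$.
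\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $D$ be nontrivial. If $\lambda\ne2$, then $D$ vanishes on $s_4(L)$ by Lemma \ref{key}(iii). If $\lambda=2$, then some $z\cdot D$ is nonzero, and it vanishes on $s_4(L)$ by Lemma \ref{key}(iv). In either case $s_4(L)=0$ by $(*)$.

(b)$\Rightarrow$(a),(c). If $\cS\subseteq\Gamma$, use Proposition \ref{sl2}. Here $L$ embeds in $sl(2)=\langle\partial,t\partial,t^2\partial\rangle$ over the algebraic closure of $F$. If $\cS\not\subseteq\Gamma$, use Propositions \ref{ring} and \ref{embed}. These propositions also give the descriptions in (i) and (ii).

(c)$\Rightarrow$(b). In $B\partial$ we have $\theta=\xi\partial$ with $\xi$ odd, and $\omega=\xi\xi'\partial$. Then $T(f\partial)=(\xi f'-\xi'f)\partial$, and
\begin{equation}\label{wr}
T^3(f\partial)=\big(\xi\xi'(\xi f''-\xi''f)-\xi\xi''(\xi f'-\xi'f)\big)\partial=-2\xi\xi'\xi''f\partial .
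\end{equation}
Hence $T^4=T^3T=0$.

It remains to show that $\delta$ is unique. By Corollary \ref{zero}, $\delta\in\{-1,\frac12\}$, and in characteristic $3$ these values coincide. Let the characteristic be $\ne3$. In case (i), Proposition \ref{sl2} excludes $\delta=\frac12$. If $0\ne D\in\Der_{-1}(L)$, then $D$ vanishes on the ideal $(L\cdot\cS)L$ by Lemma \ref{anti}. By $(*)$ this ideal is zero, so $\cS\subseteq\Gamma$ and we are in case (i).
\end{proof}

\begin{corollary}\label{simple}
Let $L$ be a prime Lie superalgebra over any field, with $L_1\ne0$. Suppose that $L$ is simple, or finite-dimensional, or has no nonzero locally nilpotent ideals. Then all its $\delta$-derivations and $\delta$-superderivations with $\delta\ne0,1$ are trivial.
\end{corollary}

\begin{proof}
Otherwise the characteristic is $\ne2$ and $L\subseteq B\partial$. A commutator of length $n$ in odd elements $f_1\partial,\dots,f_k\partial$ is a linear combination of products of $n$ derivatives $f_i^{(j)}$, of total order $n-1$. The factors are odd, so in a nonzero product at most $2k$ of them have order $\le1$. Thus $2(n-2k)\le n-1$, that is, $n<4k$. It follows that the nonzero ideal $L_1+[L_1,L_1]$ is locally nilpotent.

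If $L$ is finite-dimensional, this ideal is nilpotent, contradicting primeness. If $L$ is simple, then $L$ is locally nilpotent. A nonzero homogeneous $x$ lies in the ideal generated by $[L,x]$, so it is a linear combination of elements $\ad y_1\cdots\ad y_m(x)$ with $m\ge1$. Iterating this expression inside the nilpotent subalgebra generated by the finitely many elements involved, we get $x=0$, a contradiction.
\end{proof}

\begin{corollary}
A semiprime Lie superalgebra $L$ of characteristic $\ne2$ has a nontrivial $\delta$-superderivation for some $\delta\ne0,1$ if and only if the centralizer $C$ of $s_4(L)$ is nonzero.
\end{corollary}

\begin{proof}
Necessity follows from Lemma \ref{key}(iii),(iv) and $(*)$. Conversely, let $C\ne0$.

As usual, $L$ is a subdirect product of prime quotients. (Given a homogeneous $x_0\ne0$, choose a homogeneous $x_{n+1}\ne0$ in the commutant of the ideal generated by $x_n$, and factor out an ideal maximal among those containing no $x_n$.) In each prime quotient $P$, either the image $C_P$ of $C$ is zero, or $s_4(P)=0$. So for $c\in C$ the operator $s_3(c,y,z)$ induces a $\frac12$-superderivation of every $P$, and hence is a $\frac12$-superderivation of $L$.

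We may therefore assume that all these operators lie in $\Gamma(L)$. Let $C_P\ne0$. By Lemma \ref{lie}(i), one of them induces a nonzero, hence injective, element $a\in\Gamma(P)$. For $u,v,w\in P$ we have $as_3(u,v,w)=s_3(au,v,w)\in\Gamma(P)$, since $au\in C_P$. Hence $s_3(u,v,w)\in\Gamma(P)$, and $P$ is an order in a form of $sl(2)$. By Proposition \ref{sl2}, the operators $\Psi(c,y,z)$, $c\in C$, induce $(-1)$-superderivations of all prime quotients, so they lie in $\Der_{-1}(L)$. They are not all trivial, because a nonzero $C_P$ spans $\overline P$.
\end{proof}

Primeness alone is not enough in Corollary \ref{simple}. The idea of using a Grassmann algebra with a shift derivation comes from Pogudin \cite{P}; see also \cite[Theorem 2]{PR} for primeness of the Lie algebras $B\partial$ in characteristic $0$.

\begin{proposition}\label{example}
Let the characteristic be $\ne2$, and let $G$ be the Grassmann algebra on $\xi_0,\xi_1,\dots$, with $\partial\xi_i=\xi_{i+1}$. Then the Lie superalgebra $G\partial$ and the Lie algebra $G_0\partial$ are prime. Multiplication by $\xi_0$ is a nontrivial odd $\frac12$-superderivation of $G\partial$.
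\end{proposition}

\begin{proof}
Embed the component of $G$ of degree $m\ge1$ in $K[t_1,\dots,t_m]$ by $\xi_{i_1}\cdots\xi_{i_m}\mapsto\det(t_k^{i_l})$. Then $\partial$ becomes multiplication by $\sigma=t_1+\dots+t_m$.

We claim that for any polynomial $g\ne0$ and any $n$, some $\sigma^Ng$ with $N\ge1$ contains a monomial all of whose exponents exceed $n$. In characteristic $0$, each partial derivative lowers a positive order of vanishing along $\sigma=0$ by exactly one. So $\prod_k(\partial/\partial t_k)^{n+1}$ does not kill $\sigma^Ng$ when $N\ge m(n+1)$. In characteristic $p$, take a power $q$ of $p$ exceeding $1$, $n$ and $\deg g$, and put $N=q+q^2+\dots+q^m$. Then $\sigma^N$ is a polynomial in the $t_k^q$ containing $t_1^qt_2^{q^2}\cdots t_m^{q^m}$, and no cancellation occurs on multiplying it by $g$. This proves the claim.

Let $J$ be a nonzero ideal of $G\partial$ or $G_0\partial$. Since $K\partial$ is not an ideal, $J$ contains some $g\partial$ whose highest component has degree $m\ge1$. It then contains all $g^{(N)}\partial$. If $f\partial\ne0$ centralizes $J$, then $fg^{(N)}=f'g^{(N-1)}$ for all $N\ge1$. Choose $n$ so that $f$ and $f'$ involve only $\xi_0,\dots,\xi_n$, and let $\pi$ extract the part of degree $m$ in the remaining generators. Then
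$$
f\,\pi(g^{(N)})=f'\,\pi(g^{(N-1)}),
$$
and the second factors do not involve $\xi_0,\dots,\xi_n$. By the claim, $\pi(g^{(N)})\ne0$ for some $N$, so $f$ is a scalar multiple of $f'$. This is impossible, since $\partial$ raises the sum of the indices by one. Hence both algebras are prime. The last assertion holds because their supercentroids are even.
\end{proof}

\begin{remark}
Filippov asked whether the $\frac12$-derivations of a prime Lie algebra always form a domain. Counterexamples in positive characteristic are given in \cite[\S2]{Z}. Multiplication by $\xi_0\xi_1$ on $G_0\partial$ has square zero, and gives a counterexample in characteristic $0$. (The algebra $W_{\mathbb Q}$ proposed in \cite{Z} does not, since the group algebra $K[\mathbb Q]$ is a domain.)

Theorem \ref{prime} also corrects a statement made without proof in \cite[\S2]{Z}. In the notation used there, the prime algebras $W_1(n)\otimes O_m+1\otimes\mathcal D$ with $\mathcal D\ne0$ have only trivial $\frac12$-derivations. Indeed, by (\ref{wr}), the operator $s_3(e_{-1}\otimes1,e_0\otimes1,e_1\otimes1)+2$ vanishes on the ideal $W_1(n)\otimes O_m$, while it equals $2$ on $1\otimes\mathcal D$. By $(*)$ it is not a $\frac12$-derivation, so the standard identity fails by Lemma \ref{lie}(iii).
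\end{remark}

\section{Further questions}

\subsection{}
In the example following Theorem \ref{solvable}, $I''$ is central in $I$. Is this so for every Lie superalgebra?

\subsection{}
Is there an analog of Theorem \ref{prime} for the quasiderivations of Leger and Luks \cite{LL}? Our derivation of (\ref{quad}) uses that the same map occurs on both sides of the defining identity, so it does not apply to them.

\end{document}
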